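\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\QQ}{\mathbb{Q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Characterization of Prime Spectra of Two-Dimensional Semilocal Noetherian Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for a partially ordered set of arbitrary cardinality to be the prime spectrum of a semilocal Noetherian ring of dimension two. More generally, we solve Kaplansky's problem on Noetherian spectra for all posets of dimension at most two with finitely many elements of height two. One of the conditions comes from a new counting theorem: a Noetherian domain of dimension at least two with more than $2^{\aleph_0}$ elements has as many prime ideals as elements. We show that this threshold is sharp, and that up to it the ordering imposes no relations among the relevant infinite cardinals.
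\end{abstract}

\section{Introduction}

A poset is a \textit{Noetherian spectrum} if it is isomorphic to the set of prime ideals of a commutative Noetherian ring, ordered by inclusion. Around 1950, Kaplansky asked which posets are Noetherian spectra. Hochster \cite{hochster} answered the corresponding question for arbitrary commutative rings in 1969, but the Noetherian problem has remained open even for semilocal rings of dimension two. That case was seen to be delicate in 1977, when Heitmann \cite{heitmann77} and McAdam \cite{mcadam} showed that two height two primes of a Noetherian domain need not contain a common nonzero prime. R.~Wiegand and S.~Wiegand \cite{survey}, building on work of de Souza Doering and Lequain \cite{DL}, described the countable spectra of two-dimensional semilocal domains. They also proposed a description of all two-dimensional semilocal spectra \cite[Conjecture 1.4]{survey}. Colbert \cite{colbert} realized a large class of posets with finitely many height two elements, under a hypothesis on cardinalities that covers the countable case. Most recently, Li \cite{li} treated posets of height at most one, gave a criterion for the countable case in height two, and refuted the conjecture. To our knowledge, no characterization without restrictions on cardinality has been found. One obstacle is that the size of a ring does not determine the size of its spectrum: there are uncountable Noetherian domains of dimension two and higher with countably many primes \cite{colbert2,LM}.

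We prove two main results. The first, Theorem \ref{count}, shows that a Noetherian domain of dimension at least two can have fewer primes than elements only if it has at most $2^{\aleph_0}$ elements. The second, Theorem \ref{main}, characterizes the Noetherian spectra among all posets of dimension at most two with finitely many height two elements. This includes the whole two-dimensional semilocal case. The characterization consists of two familiar finiteness and infinitude conditions and two inequalities between cardinals. Both theorems are proved in ZFC. We make no claim about posets with infinitely many height two elements.

Our construction rests on the method that Avery, Booms, Kostolansky, Loepp and Semendinger \cite{ABKLS} used to produce noncatenary domains, which in turn builds on Heitmann's work \cite{heitmann93}. They obtain a domain inside a complete ring by gluing primes of that ring. They also force a chosen prime to be extended from the subring, by adjoining generators that have been perturbed to be transcendental modulo the other relevant primes \cite[Theorem 2.10 and Lemma 3.6]{ABKLS}. We apply this to products of height one primes of a ring that is complete along a curve. Adjoining a perturbed generator of such a product can either glue its factors into a single prime or split an existing prime, and a transfinite sequence of these steps controls the entire spectrum.

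All rings are commutative with unity, and local rings are Noetherian. We write $\cc=2^{\aleph_0}$. Prime elements are counted up to associates, and two elements of a UFD are \textit{coprime} if they have no common prime factor.

\section{Counting Prime Ideals of Noetherian Domains}

\subsection{Background}

We begin with two standard estimates.

\begin{remark}\label{sizes}
Let $R$ be a Noetherian domain and $M$ a maximal ideal. Ideals of $R$ are finitely generated, and $R$ embeds in its $M$-adic completion. Hence
\[
|\Spec R|\le |R|+\aleph_0 \qquad\text{and}\qquad |R/M|\le |R|\le (|R/M|+\aleph_0)^{\aleph_0}.
\]
See \cite{KO} for a detailed study of the second pair of inequalities. $\clubsuit$
\end{remark}

We need Cohen's structure theorem in the following form, where $W(k)$ is the ring of Witt vectors.

\begin{theorem}[{\cite[\S 29]{matsumura}}]\label{cohen}
A complete local domain of dimension two with residue field $k_1$ is module-finite over a subring $k_1[[x,y]]$ or $\Lambda[[y]]$. Here $\Lambda$ is a complete discrete valuation ring with residue field $k_1$ whose maximal ideal is generated by a prime number. In the second case, for each perfect field $k\supseteq k_1$ there is a local homomorphism $\Lambda\to W(k)$ inducing this inclusion.
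\end{theorem}

\begin{lemma}\label{embed}
Let $(R,M)$ be a local domain of dimension two. Then $R$ is a subring of a two-dimensional local domain $T$ such that
\begin{enumerate}
\item[(i)] $MT$ is primary to the maximal ideal of $T$, and
\item[(ii)] $T$ is module-finite over a subring $O=k[[x,y]]$ or $O=W(k)[[y]]$, with $k$ algebraically closed.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_1$ be a two-dimensional quotient of $\widehat R$ by a minimal prime. By flatness, $R\subseteq T_1$. Let $O_1\subseteq T_1$ be the subring given by Theorem \ref{cohen}, and let $k$ be an algebraic closure of $R/M$. The resulting map $O_1\to O$ carries a regular system of parameters to a regular system of parameters, so it is faithfully flat. Let $T$ be a two-dimensional quotient of $T_1\otimes_{O_1}O$ by a minimal prime. Then $T$ contains $T_1$ by flatness. It is a finite extension domain of the complete ring $O$, so it is local. The maximal ideals of $R$, $T_1$, $O_1$ and $O$ generate ideals of $T$ with the same radical, which gives (i).
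\end{proof}

\subsection{The Bound}

The idea of the next proof is to attach to each element $r$ an uncountable pencil of height one primes. We show that almost every member of the pencil determines a small field over which $r$ is defined.

\begin{theorem}\label{count}
Let $R$ be a Noetherian domain, let $M$ be a maximal ideal of height two, and let $N_1,\dots,N_l$ be other maximal ideals, where $l\geq 0$. Let $E$ be the set of height one primes contained in $M$ and in no $N_i$. Then
\begin{enumerate}
\item[(i)] $E$ is infinite and $|R/M|\le |E|$, and
\item[(ii)] $|R|\le\max(|E|,\cc)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a nonzero $f\in M\cap N_1\cap\dots\cap N_l$. By prime avoidance, choose $g\in M$ outside all $N_i$ and outside all height one primes containing $f$. For $r\in R$, the element $g+fr$ is nonzero, lies in $M$, and lies in no $N_i$. So it belongs to a member of $E$, and that member does not contain $f$. If $r-r'\notin M$, no member of $E$ contains both $g+fr$ and $g+fr'$. Thus $|R/M|\le|E|$. The choice of $g$ could also have avoided any finitely many members of $E$, so $E$ is infinite. This proves (i).

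If $R/M$ is countable, (ii) follows from Remark \ref{sizes}. Otherwise, fix a set $C\subseteq R$ of $\aleph_1$ elements with distinct residues modulo $M$. Apply Lemma \ref{embed} to $R_M$ to obtain $T$, $O$ and $k$. Let $\mathcal E$ be the set of height one primes of $T$ that contract to members of $E$. A nonzero ideal of $T$ lies in only finitely many height one primes, so $|\mathcal E|\le|E|$.

For $r\in R$ and $c\in C$, choose a height one prime $Q_{r,c}$ of $T$ with
\[
g+f(c+r)\in Q_{r,c}.
\]
Both $MT$ and $(f,g)T$ are primary to the maximal ideal. Therefore $Q_{r,c}\in\mathcal E$ and $f\notin Q_{r,c}$. For fixed $r$, the primes $Q_{r,c}$ are distinct, since differences of distinct elements of $C$ are units of $T$.

An element of $O$ is determined by countably many elements of $k$, namely its coefficients or the Witt components of its coefficients. Call these its \textit{coordinates}, and use the same word for polynomials over $O$. Automorphisms of $k$ act on $O$ through the coordinates. Write $T=O[Z_1,\dots,Z_n]/J$. Choose generators of $J$, and polynomials representing $f$, $g$ and the elements of $C$. All their coordinates lie in an algebraically closed subfield $k_0\subseteq k$ with $|k_0|\le\aleph_1$. Then $\Aut(k/k_0)$ acts on $T$, fixing the $Z_i$, $f$, $g$ and every element of $C$.

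Fix a transcendence basis $\mathcal B$ of $k$ over $k_0$. For $B\subseteq\mathcal B$, let $k_B$ be the algebraic closure of $k_0(B)$ in $k$. Each element of $k$ lies in $k_B$ for a smallest set $B$, and that set is finite. We attach countable subsets of $\mathcal B$ to primes and to elements as follows.
\begin{itemize}
\item For $Q\in\mathcal E$, choose polynomials representing generators of $Q$, and a countable set $B(Q)$ such that their coordinates lie in $k_{B(Q)}$. Every automorphism of $k$ fixing $k_{B(Q)}$ pointwise maps $Q$ to itself.
\item For $r\in R$, let $\mu_r$ be the minimal polynomial of $r$ over the fraction field of $O$. Its coefficients lie in $O$, because $O$ is normal. Let $B(r)$ be the smallest set such that the coordinates of $\mu_r$ lie in $k_{B(r)}$.
\end{itemize}

Fix $r\in R$ and $b\in B(r)$. Some coordinate of $\mu_r$ is transcendental over $k_{\mathcal B\setminus\{b\}}$, so it is moved by some $\sigma\in\Aut(k/k_{\mathcal B\setminus\{b\}})$. Then $\sigma\mu_r\neq\mu_r$, and hence $\sigma r\ne r$. Suppose that $b\notin B(Q_{r,c})$. Then $\sigma$ preserves $Q_{r,c}$, so this prime contains $g+f(c+\sigma r)$ as well as $g+f(c+r)$. It therefore contains the nonzero element $\sigma r-r$. This can happen for only finitely many $c\in C$.

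Since $B(r)$ is countable and $C$ is not, there is $c\in C$ with $B(r)\subseteq B(Q_{r,c})$. So every $r\in R$ is a root of a monic polynomial whose coordinates lie in $k_{B(Q)}$ for some $Q\in\mathcal E$. For each $Q$ there are at most $\aleph_1^{\aleph_0}=\cc$ such polynomials, and each has finitely many roots in $T$. Hence $|R|\le|E|\cdot\cc$.
\end{proof}

\section{Constructing Semilocal UFDs with Prescribed Spectra}\label{sec:construct}

\subsection{Background}

Throughout this section, $k$ is a field of characteristic zero and cardinality $\lambda$. We fix a finite nonempty set $M$, distinct rational numbers $\tau_m$ for $m\in M$, and nonempty subsets $S_1,\dots,S_t$ that cover $M$, with repetitions allowed. Let $A_0$ be the localization of $k[x,y]$ at the complement of the union of the ideals $(x-\tau_m,y)$. We identify $M$ with the set of maximal ideals of $A_0$. Put
\[
e_j=y-j\prod_{m\in S_j}(x-\tau_m),\qquad e=e_1\cdots e_t.
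\]
The $e_j$ are nonassociate prime elements, and $e$ lies in every maximal ideal. The ring $A_0/e_jA_0$ is $k[x]$ semilocalized at the primes $(x-\tau_m)$ with $m\in S_j$.

Let $T$ be the $e$-adic completion of $A_0$. It is regular, and its maximal ideals, all of height two, are again indexed by $M$. Thus $T$ is a finite product of semilocal regular domains, each of which is a UFD. A \textit{branch} is a height one prime of $T$. The branches containing $e$ are the $e_jT$. Any other branch $Q$ lies in exactly one maximal ideal, because $T/Q$ is an $e$-adically complete domain and $T/(Q+eT)$ is Artinian. We also have a map $k[[e]]\to T$, and it remains injective modulo every prime that does not contain $e$. The \textit{support} of an element of $T$ is the set of $m\in M$ that contain it.

An \textit{intermediate field} is a subring $L$ of the total quotient ring of $T$ that is a field and contains $A_0$. We write $A_L=L\cap T$. The following lemma is a semilocal form of a theorem of Valabrega \cite{valabrega}. We include a proof.

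\begin{lemma}\label{intersection}
Let $L$ be an intermediate field and $A=A_L$.
\begin{enumerate}
\item[(i)] For $h\in A$ we have $hT\cap A=hA$. Moreover, $A/e^nA=A_0/e^nA_0$ for all $n$.
\item[(ii)] $A$ is a regular Noetherian UFD. Its maximal ideals are indexed by $M$ and have height two.
\item[(iii)] Coprime elements of $A$ lie in no common branch.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is immediate from $A=L\cap T$. It shows that $A/e^nA$ embeds in $T/e^nT=A_0/e^nA_0$, and this map is onto. It also shows that an element of $A$ that is a unit in $T$ is a unit in $A$. Hence $e$ lies in the Jacobson radical of $A$.

Let $I$ be a nonzero ideal of $A$, and choose $a_1,\dots,a_l\in I$ generating $IT$. Write $IT=\delta_0J$, where $\delta_0\in T$ is a nonzerodivisor and $J$ lies in no branch. Then $e^n\in J$ for some $n$, so $e^n\delta_0=\sum t_ia_i$ with $t_i\in T$. Choose $t_i'\in A$ congruent to $t_i$ modulo $e^{n+1}T$. Since each $a_i$ lies in $\delta_0T$,
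\[
\sum t_i'a_i\in e^n\delta_0(1+eT).
\]
Thus $\delta=e^{-n}\sum t_i'a_i$ lies in $A$ and is associate to $\delta_0$ in $T$. By (i), $I=\delta I'$ for an ideal $I'$ of $A$ containing $e^n$. As $A/e^nA$ is Noetherian, $I$ is finitely generated.

So $A$ is Noetherian with $e$-adic completion $T$, which gives regularity and the description of the maximal ideals. Suppose that $I$ is a height one prime. Either $\delta\in I$ and $I=\delta A$, or $I'\subseteq I$ and $I=e_jA$ for some $j$. Hence $A$ is a UFD. Finally, if $I$ is generated by two coprime elements, then $\delta$ is a unit, so $IT=J$ lies in no branch.
\end{proof}

The $e_j$ are prime elements of every $A_L$. We call all other prime elements \textit{ordinary}. A branch $Q$ \textit{meets} $A_L$ if $Q\cap A_L\ne(0)$. In that case $Q\cap A_L$ is generated by a prime element, by Lemma \ref{intersection}(iii). At most $|L|$ branches meet $A_L$.

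\subsection{The Construction}

Our first lemma adapts the adjunction of perturbed generators from \cite[Lemma 3.6]{ABKLS}.

\begin{lemma}\label{adjoin}
Let $L$ be an intermediate field with $|L|<\lambda^{\aleph_0}$, and let $w\in T$ be a nonzerodivisor. There is an associate $z$ of $w$ in $T$ such that $L(z)$ is an intermediate field and the following hold.
\begin{enumerate}
\item[(i)] A prime element of $A_L$ that shares no branch with $w$ is prime in $A_{L(z)}$.
\item[(ii)] If $w$ is a nonunit and no branch containing $w$ meets $A_L$, then $z$ is prime in $A_{L(z)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A=A_L$. Let $\mathcal C$ consist of the minimal primes of $T$ and the branches that meet $A$ and do not contain $ew$. For $Q\in\mathcal C$, the elements $w(1+e\psi)$ with $\psi\in k[[e]]$ are distinct modulo $Q$. At most $|L|$ of them are algebraic over $A/(Q\cap A)$. Since $|\mathcal C|\le|L|<\lambda^{\aleph_0}=|k[[e]]|$, we can choose $z=w(1+e\psi)$ whose residue is transcendental for every $Q\in\mathcal C$. The condition at the minimal primes shows that $A[z]$ is a polynomial ring whose nonzero elements are nonzerodivisors of $T$. So $L(z)$ is an intermediate field.

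We use the following test. Let $\pi$ be a nonzero nonunit of $A_{L(z)}$. Suppose that every nonzero element of $L(z)$ has the form $\pi^nf/g$, where $n\in\mathbb Z$ and $f,g\in T$ lie in no branch containing $\pi$. Then $\pi$ is prime. Indeed, write a prime factor $\rho$ of $\pi$ in this form. A branch containing $\rho$ shows that $n\geq1$. Then $\pi$ divides $\rho$ in $T$, and hence in $A_{L(z)}$.

For (i) we may assume that the given prime $\pi$ is ordinary. Every branch $Q$ containing $\pi$ belongs to $\mathcal C$, so $Q\cap A[z]=\pi A[z]$, and the test applies. In (ii), every branch $Q$ containing $z$ satisfies $Q\cap A[z]=zA[z]$, and the test applies to $z$.
\end{proof}

We now prescribe the number of primes with each support, in the case where the singleton supports occur most often.

\begin{lemma}\label{full}
Suppose that $\lambda<\lambda^{\aleph_0}$ and $\lambda\le\kappa\le\lambda^{\aleph_0}$. For each nonempty $S\subseteq M$ let $\kappa_S\le\kappa$ be a cardinal, with $\kappa_S=\kappa$ when $|S|=1$. Then there is an intermediate field $L$ of cardinality $\kappa$ such that, for each $S$, the ring $A_L$ has exactly $\kappa_S$ ordinary primes with support $S$.
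\end{lemma}

\begin{proof}
We build an increasing chain of intermediate fields $L_\alpha$, for $\alpha\le\kappa$. We start with $L_0=k(x,y)$, take unions at limits, and adjoin at most one element at each step. Thus $|L_\alpha|\le\lambda+|\alpha|<\lambda^{\aleph_0}$ for $\alpha<\kappa$. Some prime elements will be \textit{marked} along the way. There are two kinds of step. In describing them, $A$ denotes the current ring $A_{L_\alpha}$.

\textit{Gluing at $S$.} Let $m\in M$. Each element $x-\tau_m+e\psi$ with $\psi\in k[[e]]$ lies in a branch contained in $m$. No branch contains two of them, since it would then contain both $e$ and $x-\tau_m$. So $m$ contains $\lambda^{\aleph_0}$ branches, and one of them, $Q_m$, does not meet $A$. Apply Lemma \ref{adjoin} to a generator $w$ of $\prod_{m\in S}Q_m$, adjoin the resulting $z$, and mark it. This element is a new ordinary prime with support $S$, and all primes of $A$ remain prime.

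\textit{Splitting $h$.} Do nothing unless $h$ is an ordinary prime of $A$ that is not associate to a marked prime and has at least two points in its support. In that case choose $m$ in the support. Let $w$ be the part of the factorization of $h$ in $T$ formed by the branches contained in $m$. Adjoin the element $z$ given by Lemma \ref{adjoin}. Both $z$ and $h/z$ are nonunits of the new ring, so $h$ has become reducible. Marked primes share no branch with $h$, so they remain prime.

To schedule the steps, partition $\kappa$ into sets $J$ and $I_\alpha$ ($\alpha<\kappa$), each of cardinality $\kappa$. For each $S$, use exactly $\kappa_S$ of the stages in $J$ for gluing at $S$. Once $L_\alpha$ is defined, assign the elements of $A_{L_\alpha}$ to distinct stages $\beta\in I_\alpha$ with $\beta\geq\alpha$, and split each element at its assigned stage. Do nothing at the remaining stages.

Let $L=L_\kappa$. Marked primes remain prime at limit stages, so $A_L$ has exactly $\kappa_S$ marked primes with support $S$, and $|L|=\kappa$. Let $\pi$ be an ordinary prime of $A_L$ not associate to a marked one. Whether an element is a unit is decided in $T$, so $\pi$ is irreducible, and hence prime, in every $A_{L_\alpha}$ that contains it. It survived its splitting step, so its support is a singleton. There are at most $\kappa$ such primes, and the counts follow.
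\end{proof}

Over a countable field we can do more: we can add up to $\cc$ chosen primes without creating any others. The proof uses a binary tree, as in Mycielski's construction of independent sets \cite{mycielski}. Uncountable extensions that preserve a countable spectrum were constructed earlier in \cite{colbert2,LM}.

\begin{lemma}\label{cantor}
Let $L$ be a countable intermediate field. For each nonempty $S\subseteq M$ let $\nu_S\le\cc$ be a cardinal. There is an intermediate field $L'\supseteq L$ such that the primes of $A_{L'}$ are exactly the primes of $A_L$ together with $\nu_S$ new primes of support $S$ for each $S$. The field $L'$ is generated over $L$ by the new primes.
\end{lemma}

\begin{proof}
Put $A=A_L$. Let $\Xi$ be the set of pairs consisting of a nonempty $S\subseteq M$ and an infinite binary sequence. We will find $z_\xi\in T$, for $\xi\in\Xi$, with the following properties.
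\begin{enumerate}
\item[(a)] The support of $z_\xi$ is the first entry of $\xi$.
\item[(b)] No branch containing $z_\xi$ meets $A$.
\item[(c)] Let $\xi_1,\dots,\xi_r$ be distinct, and let $P\in A[Z_1,\dots,Z_r]$ be nonzero and divisible by no $Z_i$. Then $P(z_{\xi_1},\dots,z_{\xi_r})$ is associate in $T$ to a nonzero element of $A$.
\end{enumerate}

These properties suffice. Each minimal prime of $T$ lies in some $e_jT$, so the $z_\xi$ are nonzerodivisors by (b). Choose $\nu_S$ indices with first entry $S$ for each $S$, and adjoin the corresponding $z_\xi$ to $L$. By (c), the result is an intermediate field $L'$, and every nonzero element of $L'$ is a unit of $T$ times a product of integer powers of primes of $A$ and chosen $z_\xi$. No two of these factors share a branch. This follows from Lemma \ref{intersection}(iii), from (b), and from (c) applied to $Z_1+Z_2$. Hence such a product lies in $T$ exactly when all its exponents are nonnegative, and these factors are exactly the primes of $A_{L'}$.

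An \textit{approximation} consists of a nonzero $d\in eA$ and a finite family of elements $a_\eta\in A$, each coprime to $d$. We refine it by replacing each $a_\eta$ with a congruent element modulo $d$, and then replacing $d$ with a multiple. We use the following observation: if $\rho$ is a prime not dividing $d$, the elements $a_\eta+sd$ with $s\in\QQ$ are distinct modulo $\rho$. Two refinements are available.

\textit{First, $d$ can be replaced by any nonzero multiple $d'$.} By the observation, $a_\eta+sd$ is coprime to $d'$ for all but finitely many $s\in\QQ$.

\textit{Second, given $P$ as in \textup{(c)} and members $a_1,\dots,a_r$ of the family with distinct indices, we can arrange that $P(a_1,\dots,a_r)$ is nonzero and that $eP(a_1,\dots,a_r)$ divides $d$.} We choose $a_i'=a_i+s_id$, with $s_i\in\QQ$, one at a time. We require that
\[
P_i=P(a_1',\dots,a_i',Z_{i+1},\dots,Z_r)
\]
be nonzero, and divisible neither by any of $Z_{i+1},\dots,Z_r$ nor by any prime factor of $a_1'\cdots a_i'$. This holds for $P_0=P$. Suppose it holds for $P_{i-1}$.
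\begin{itemize}
\item The conditions that $P_i\neq0$ and that $Z_l\nmid P_i$ for $l>i$ exclude finitely many $s_i$.
\item A prime factor $\rho$ of $a_1'\cdots a_{i-1}'$ does not divide $d$, and $P_{i-1}$ is nonzero modulo $\rho$. By the observation, the condition $\rho\nmid P_i$ excludes finitely many $s_i$.
\item Let $c$ be a nonzero coefficient of $P_{i-1}|_{Z_i=0}$. For all but finitely many $s_i$, the element $a_i'$ is coprime to $c$. Since $P_i\equiv P_{i-1}|_{Z_i=0}$ modulo $a_i'$, no prime factor of $a_i'$ then divides $P_i$.
\end{itemize}
So the choices can be made, and $P_r$ is nonzero and coprime to each $a_i'$. Replace $d$ by $dP_r$, adjusting the other members of the family as in the first refinement.

Enumerate the nonzero elements of $A$, and also the polynomials allowed in (c). At level $n$ we have an approximation indexed by pairs consisting of a set $S$ and a binary string of length $n$. At level $0$, take $d=e$ and $a_S=\prod_{m\in S}(x-\tau_m)$. To pass to level $n$, give each index the value of its parent, and multiply $d$ by $e$ and by the $n$th nonzero element of $A$. Then apply the second refinement for each of the first $n$ polynomials and each tuple of distinct indices of the appropriate length.

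For $\xi\in\Xi$, the values along $\xi$ converge $e$-adically to some $z_\xi\in T$. Ideals of $T$ are closed, so at every stage $z_\xi$ is congruent to the current value modulo the current $dT$. Congruence to $a_S$ modulo $e$ gives (a). Every nonzero element of $A$ eventually divides $d$, so Lemma \ref{intersection}(iii) gives (b). Distinct $\xi_1,\dots,\xi_r$ have distinct truncations at all large levels. So at some stage
\[
P(z_{\xi_1},\dots,z_{\xi_r})\in P(a_1,\dots,a_r)(1+eT),\qquad P(a_1,\dots,a_r)\ne0,
\]
which gives (c).
\end{proof}

Combining the last two lemmas gives the main result of this section.

\begin{theorem}\label{domain}
For each nonempty $S\subseteq M$ let $\kappa_S$ be a cardinal, and let $\kappa$ be the largest of them. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\lambda<\lambda^{\aleph_0}$, $\lambda\le\kappa\le\lambda^{\aleph_0}$, and $\kappa_{\{m\}}=\kappa$ for all $m\in M$, or
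\item[(b)] $\lambda=\aleph_0$, $\kappa\le\cc$, and $\kappa_{\{m\}}$ is infinite for all $m\in M$.
\end{enumerate}
Then there is an intermediate field $L$ of cardinality $\kappa$ such that, for each $S$, the ring $A_L$ has exactly $\kappa_S$ ordinary primes with support $S$.
\end{theorem}

\begin{proof}
Case (a) is Lemma \ref{full}. In case (b), first apply Lemma \ref{full} with the cardinals $\min(\kappa_S,\aleph_0)$. Then apply Lemma \ref{cantor}, with $\nu_S=\kappa_S$ if $\kappa_S$ is uncountable and $\nu_S=0$ otherwise.
\end{proof}

\section{Characterizing Two-Dimensional Semilocal Spectra}

\subsection{Background}

The rings of Section \ref{sec:construct} will serve as irreducible components. To join them we use the Eakin--Nagata theorem.

\begin{theorem}[{\cite[Theorem 3.7]{matsumura}}]\label{eakin}
If $R\subseteq R'$ is a module-finite extension and $R'$ is Noetherian, then $R$ is Noetherian.
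\end{theorem}

The following standard consequence of the L\"owenheim--Skolem theorem lets us pass to smaller rings.

\begin{lemma}\label{skolem}
Let $R'$ be a Noetherian ring, let $X\subseteq\Spec R'$, and let $\lambda\geq|X|$ be infinite. There is a Noetherian subring $R$ whose spectrum is isomorphic to a poset $X''$ with $X\subseteq X''\subseteq\Spec R'$ and $|X''|\le\lambda$. If $R'$ is a UFD, then so is $R$.
\end{lemma}

\begin{proof}
Let $R$ be an elementary subring of cardinality at most $\lambda$ containing generators of every member of $X$. For an ideal $I$ of $R$, choose $a_1,\dots,a_n\in I$ generating $IR'$. By elementarity they generate $I$, so $R$ is Noetherian. Primality and inclusion of ideals are first-order properties of their generators. Hence $\Spec R$ is isomorphic to the set $X''$ of primes of $R'$ that are generated by elements of $R$. Finally, a Noetherian domain is a UFD exactly when its irreducible elements are prime, and this is a first-order condition.
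\end{proof}

For the rest of the paper, $X$ is a nonempty poset of dimension at most two with finitely many elements of height two. For a minimal element $a$, put $X_a=\{q\in X\mid q\geq a\}$, and let $M_a$ be the set of $m$ for which there is a chain $a<p<m$. For $m\in M_a$, put
\[
E(a,m)=\{p\in X\mid a<p<m,\text{ and $m$ is the only element strictly above $p$}\}.
\]
Connected components of $X$ are taken with respect to comparability.

\subsection{The Characterization}

We first realize $X$ under a convenient form of the hypotheses. The difficulty is that components of different cardinalities may have to share a curve. The equality $A_L/e_jA_L=A_0/e_jA_0$ makes this possible.

\begin{lemma}\label{glue}
Suppose that $X$ is connected and has finitely many minimal elements. Suppose also that only finitely many elements lie above more than one minimal element, and that every $E(a,m)$ is infinite. Let $\lambda$ be an infinite cardinal satisfying one of the following:
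\begin{enumerate}
\item[(a)] $\lambda<\lambda^{\aleph_0}$, $|X|\le\lambda^{\aleph_0}$, and $\lambda\le|E(a,m)|=|X_a|$ for all minimal $a$ and all $m\in M_a$, or
\item[(b)] $\lambda=\aleph_0$ and $|X|\le\cc$.
\end{enumerate}
Then $X\cong\Spec R$ for a Noetherian ring $R$. If $X$ has a least element, $R$ can be taken to be a UFD.
\end{lemma}

\begin{proof}
Let $k$ be purely transcendental over $\QQ$ of transcendence degree $\lambda$, so that $k(x)\cong k$ as fields. Choose distinct rational numbers $\tau_m$ for the height two elements $m$ of $X$ and for one extra symbol $*$.

Let $F$ consist of the height two elements, the elements above more than one minimal element, and one element from each $E(a,m)$. This set is finite, is closed upward, and contains no minimal element. For maximal $q\in F$, put $D_q=k$. For nonmaximal $p\in F$, let $D_p$ be $k[x]$ semilocalized at the primes $(x-\tau_m)$ with $m>p$.

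\textit{Step 1: the components.} Fix a minimal element $a$. For $p\in X_a\setminus(\{a\}\cup M_a)$, let $S(p)\subseteq M_a$ be the set of elements strictly above $p$. The poset $X_a$ is determined by $M_a$ and by the number of $p$ with each value of $S(p)$.

Use Section \ref{sec:construct} with $M=M_a\cup\{*\}$. For each $p\in(F\cap X_a)\setminus M_a$ take one element $e_j$, with $S_j=S(p)$ if $S(p)\neq\emptyset$ and $S_j=\{*\}$ otherwise. Take one more element $e_t$, with $S_t=\{*\}$. These sets cover $M$. Prescribe the following cardinals.
\begin{itemize}
\item For nonempty $S\subseteq M_a$, let $\kappa_S$ be the number of $p\notin F$ with $S(p)=S$.
\item Let $\kappa_{\{*\}}=|X_a|$ if we are in case (a) and $M_a\ne\emptyset$. Otherwise let $\kappa_{\{*\}}=\lambda^{\aleph_0}$.
\item Let $\kappa_S=0$ for all other $S$.
\end{itemize}
Theorem \ref{domain} applies and gives a ring $A_L$. Among its ordinary primes with support $\{*\}$, retain as many as there are $p\notin F$ with $S(p)=\emptyset$. Invert the others, and invert $e_t$. This removes the maximal ideal $*$ and does not affect the primes contained in members of $M_a$. The result is a Noetherian UFD $R_a$ with $\Spec R_a\cong X_a$, in such a way that each $e_j$ with $j<t$ corresponds to its element of $F$.

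For each $q\in F\cap X_a$ there is a surjection $R_a\to D_q$ whose kernel is the prime corresponding to $q$. If $q$ is nonmaximal, we take the $k$-algebra map with $x\mapsto x$ given by Lemma \ref{intersection}(i). If $q\in M_a$, we take the residue map. In the remaining case $q$ is a height one maximal ideal of $R_a$ with residue field $k(x)$, and we use any isomorphism $k(x)\cong k$.

\textit{Step 2: joining the components.} Put $R'=\prod_aR_a$. Let $R$ be the subring of tuples $(r_a)$ such that, for each $q\in F$, the elements $r_a$ with $a<q$ all have the same image in $D_q$. If there is only one minimal element $a$, then $R=R_a$. Let $I$ be the ideal of $R'$ consisting of the tuples all of whose images in the $D_q$ vanish. Then $I\subseteq R$, and $R/I$ is a subring of $D=\prod_{q\in F}D_q$.

For each $a$, let $H_a$ be the cokernel of $R_a\to\prod_pD_p$, where $p$ runs over the nonmaximal elements of $F\cap X_a$. This is a finitely generated $R_a$-module supported in $M_a$. Choose $N\geq1$ such that $(x-\tau_m)^N$ annihilates $(H_a)_m$ for all $a$ and all $m\in M_a$. Put
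\[
W=\{(w_q)\in D\mid w_p\equiv w_m \bmod (x-\tau_m)^ND_p\text{ whenever $p<m$ in $F$}\}.
\]
This is a $k$-subalgebra of finite codimension in $D$. So $D$ is module-finite over $W$, and $W$ is Noetherian by Theorem \ref{eakin}.

We claim that $W\subseteq R/I$. Fix $w\in W$ and $a$. After localizing at $m\in M_a$, the tuple $(w_p)_p$ differs from the constant $w_m\in k\subseteq R_a$ by a multiple of $(x-\tau_m)^N$. Its class in $H_a$ therefore vanishes, so it comes from some $r_a\in R_a$. Each $m\in M_a$ lies above one of these $p$, so $r_a$ maps to $w_m$ in $D_m$. The remaining members of $F\cap X_a$ are height one maximal ideals of $R_a$. By the Chinese Remainder Theorem, we can adjust $r_a$ to have the required values there too. This proves the claim.

Now $R'/I$ is a $W$-submodule of a finite product of copies of the $D_q$, so it is module-finite over $W$. Thus $R'$ is module-finite over $R$, and $R$ is Noetherian by Theorem \ref{eakin}.

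\textit{Step 3: the spectrum.} The map from $\Spec R'=\coprod_aX_a$ to $\Spec R$ is surjective. It is bijective outside $V(I)$, because $I$ is a common ideal of the two rings. The primes of $R'$ containing $I$ are the copies of the elements of $F$, and all copies of $q\in F$ contract to the kernel of $R\to D_q$.

These kernels are distinct. For nonmaximal $p$, the ring $W$ contains an element whose only nonzero entry is at $p$. The entries of an element of $W$ at the maximal members of $F$ can be prescribed freely. Since each element of $X\setminus F$ lies in just one $X_a$, we obtain a bijection $X\to\Spec R$. It preserves order, and its inverse preserves order by the Going Up Theorem.
\end{proof}

We can now prove the characterization.

\begin{theorem}\label{main}
Let $X$ be a nonempty poset of dimension at most two with finitely many elements of height two. Then $X$ is a Noetherian spectrum if and only if the following conditions hold, where $a$ ranges over the minimal elements and $m$ over $M_a$:
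\begin{enumerate}
\item[(i)] $X$ has finitely many minimal elements, and only finitely many elements lie above more than one of them,
\item[(ii)] $E(a,m)$ is infinite,
\item[(iii)] $|X_a|\le\max(|E(a,m)|,\cc)$, and
\item[(iv)] The connected component of $X$ containing $a$ has cardinality at most $|E(a,m)|^{\aleph_0}$.
\end{enumerate}
If these conditions hold and $X$ has a least element, then $X$ is the spectrum of a Noetherian UFD.
\end{theorem}

In particular, the spectra of two-dimensional semilocal Noetherian rings are exactly the two-dimensional posets with finitely many maximal elements that satisfy (i)--(iv).

\begin{proof}
Suppose that $X=\Spec R$ with $R$ Noetherian. There are finitely many minimal primes. If $a$ and $b$ are two of them, a prime containing $a+b$ is either minimal over $a+b$ or of height two. This gives (i).

Apply Theorem \ref{count} to $R/a$ and $m$, taking for the $N_i$ the other height two primes of $R$ that contain $a$. The set $E$ is then $E(a,m)$. Together with Remark \ref{sizes}, this gives (ii), (iii), and $|R/m|\le|E(a,m)|$.

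For $q\in X$ put $\mu(q)=(|R/q|+\aleph_0)^{\aleph_0}$. By Remark \ref{sizes}, $\mu(q)=\mu(n)$ for every maximal ideal $n\supseteq q$. Hence $\mu$ is constant on each connected component. The component of $a$ is a finite union of sets $X_b$, and $|X_b|\le\mu(b)$. Its cardinality is therefore at most $\mu(m)\le|E(a,m)|^{\aleph_0}$, which is (iv).

Conversely, suppose that (i)--(iv) hold. There are finitely many connected components, so by taking products of rings we may assume that $X$ is connected. If $|X|\le\cc$, apply Lemma \ref{glue}(b). If $X$ has no element of height two, apply Lemma \ref{glue}(a) with any $\lambda\geq|X|$ of countable cofinality. Such a cardinal satisfies $\lambda<\lambda^{\aleph_0}$ by K\"onig's theorem.

In the remaining case, $|X|>\cc$ and we let $\lambda$ be the least of the cardinals $|E(a,m)|$. By (iv), $|X|\le\lambda^{\aleph_0}$, which forces $\lambda>\cc$. By (iii), $|E(a,m)|=|X_a|$ for all $a$ and all $m\in M_a$. If $\lambda<\lambda^{\aleph_0}$, then Lemma \ref{glue}(a) applies.

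Suppose finally that $\lambda=\lambda^{\aleph_0}$. Then $X$ and all the sets $E(a,m)$ have cardinality $\lambda$. Choose $\lambda'>\lambda$ of countable cofinality. Form $X'\supseteq X$ by adding, for each $a$ and each $m\in M_a$, a set of $\lambda'$ new elements that lie above only $a$ and below only $m$. Lemma \ref{glue}(a), with $\lambda'$ in place of $\lambda$, realizes $X'$. Lemma \ref{skolem} then realizes a poset $X''$ between $X$ and $X'$ of cardinality $\lambda$. The poset $X''$ arises from $X$ by adding at most $\lambda$ new elements to each $E(a,m)$, so $X''\cong X$.

In every case, the ring obtained is a UFD when $X$ has a least element.
\end{proof}

\section{Cardinalities of Spectra of Domains and UFDs}

For domains, the characterization takes a simple form.

\begin{corollary}\label{domains}
Let $X$ be a two-dimensional poset with a least element $0$ and finitely many elements of height two. The following are equivalent:
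\begin{enumerate}
\item[(i)] $X$ is the spectrum of a Noetherian domain.
\item[(ii)] $X$ is the spectrum of a Noetherian UFD.
\item[(iii)] Every $E(0,m)$ is infinite, and either $|X|\le\cc$ or every $E(0,m)$ has cardinality $|X|$.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $X=X_0$, and conditions (i)--(iv) of Theorem \ref{main} reduce to (iii).
\end{proof}

We can also determine exactly how the number of primes of a domain is related to the number of its elements.

\begin{corollary}
Let $\kappa$ and $\lambda$ be cardinals. There is a Noetherian domain of dimension at least two with $\kappa$ elements and $\lambda$ prime ideals if and only if
\[
\aleph_0\le\lambda=\kappa\qquad\text{or}\qquad\aleph_0\le\lambda<\kappa\le\cc.
\]
In both cases the domain can be taken to be a regular local ring of dimension two.
\end{corollary}

\begin{proof}
Localizing a domain at a height two prime does not change its cardinality. So the condition is necessary by Theorem \ref{count} and Remark \ref{sizes}. If $\lambda=\kappa$, take $k[x,y]_{(x,y)}$ with $|k|=\kappa$. In the other case, apply Theorem \ref{domain}(b) over $\QQ$ with $M=\{m,n\}$, $\kappa_{\{m\}}=\lambda$, $\kappa_{\{n\}}=\kappa$ and $\kappa_M=0$, and localize at $m$.
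\end{proof}

The next example shows that neither of the two cardinal inequalities in Theorem \ref{main} can be omitted.

\begin{example}
For infinite cardinals $\alpha\le\beta$, let $U(\alpha,\beta)$ be the two-dimensional poset with a least element and two maximal elements $m$ and $n$, in which $\alpha$ height one elements lie below $m$ only, $\beta$ lie below $n$ only, and there are no others. Let $U^{\mathrm{op}}(\alpha,\beta)$ be the same set with the reverse order. It has one maximal element and two minimal elements. By Theorem \ref{main},
\begin{align*}
U(\alpha,\beta)\text{ is a Noetherian spectrum}&\iff \alpha=\beta\text{ or }\beta\le\cc,\\
U^{\mathrm{op}}(\alpha,\beta)\text{ is a Noetherian spectrum}&\iff \beta\le\alpha^{\aleph_0}.
\end{align*}
If $\alpha>\cc$ has countable cofinality, then $U(\alpha,\alpha^+)$ fails only condition (iii). The poset $U^{\mathrm{op}}(\aleph_0,\cc^+)$ fails only condition (iv).

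The poset $U(\aleph_0,\aleph_2)$ is a Noetherian spectrum if and only if the continuum hypothesis fails. So cardinal arithmetic is an unavoidable part of any answer to Kaplansky's question, even for two-dimensional domains with two maximal ideals.
\end{example}

\end{document}
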